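\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ex}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ip}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Gauge choice and the lifetime of the Hartree approximation\\ for Coulomb bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ bosons in $\R^3$ with repulsive Coulomb interaction in the mean-field scaling. The initial state is a product state whose Hartree evolution decays at the free rate, as is the case for weak coupling, and for a class of data at any coupling. We show that for large $N$ and $t$ the fraction of particles outside the Hartree state is of exact order $\min\{1,(\log t)^2/N\}$. Thus the Hartree approximation holds if and only if $\log t=o(\sqrt N)$, and for $\log t\gg\sqrt N$ no condensate of any kind is left. The whole loss is carried by a phase. We pass to the harmonic oscillator picture and choose a gauge on the configuration space in which the depletion is $O(1/N)$ for all times. It follows that the position distributions obey the mean-field limit uniformly in time, and that this limit commutes with long-range scattering.
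\end{abstract}

\section{Introduction}\label{int}

Effective equations for large quantum systems are usually derived with the time held fixed and the number of particles sent to infinity. They are then used to discuss dispersion and scattering, which concern infinite times. Whether the two limits may be exchanged is a separate question, and a delicate one for long-range forces, whose effect never stops accumulating. The basic example is the system of $N$ bosons in $\R^3$ with the hamiltonian
\begin{equation}\label{HN}
 H_N=-\frac12\sum_{j=1}^N\Delta_j+\frac{\la}{N-1}\sum_{i<j}w(x_i-x_j)\,,\qquad w(x)=\frac1{|x|}\,,\quad \la>0\,.
\end{equation}
One compares the state $\Psi_S(t)=e^{-itH_N}u_0^{\otimes N}$ with the solution of the Hartree equation
\begin{equation}\label{hartree}
 i\partial_tu=-\tfrac12\Delta u+\la(w*|u|^2)u\,,\qquad u(0)=u_0\,,\quad\|u_0\|=1\,.
\end{equation}
Let $\gamma_S$ be the one-particle density matrix of $\Psi_S$, with trace one. The error is measured by the \emph{depletion} $\al=1-(u,\gamma_Su)$, which controls the trace distance:
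\begin{equation}\label{trace}
 2\al\leq\Tr\big|\gamma_S-|u\rangle\langle u|\big|\leq2\sqrt\al\,.
\end{equation}

For fixed $t$ the convergence $\al\to0$ goes back to Hepp \cite{hepp} and Spohn \cite{spohn} for regular potentials, and to Erd\H os and Yau \cite{ey} for the Coulomb potential. The general error bounds \cite{rs,kp,cls} are negative powers of $N$ multiplied by $e^{Ct}$, so they reach times of order $\log N$. Dispersion of $u$ improves this. For short-range potentials it yields bounds uniform in time \cite{kp,lee,dl}; see \cite{nrs} for the next order of approximation. In the Coulomb case the coefficient in the Gronwall inequality decays only as $1/t$. The best result known to us here is that of J.~Lee \cite{lee}: at weak coupling the trace distance is bounded by $C(1+t)^{C}/N$, which is informative for times up to a power of $N$. Long-range scattering is well developed for \eqref{HN} and for \eqref{hartree} separately.\footnote{See \cite{dol,der} for the former and \cite{hn,gv} for the latter. Recent extensions on the side of effective equations include \cite{xie,klyy}.} To our knowledge it has remained open for how long the second equation describes the first, and whether their scattering theories are related.

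The present article answers both questions for Hartree solutions which decay at the free rate. We prove that for large $N$ and $t$
\[
 c\min\Big\{1,\frac{(\log t)^2}{N}\Big\}\leq\al\leq C\min\Big\{1,\frac{(\log t)^2}{N}\Big\}\,.
\]
The lower bound remains true if $u(t)$ is replaced by any other unit vector, so it cannot be repaired by correcting the effective equation. On the other hand, the distributions of positions follow the Hartree equation for all times, and the outgoing $N$-body state is a condensate in the outgoing Hartree state. The reason is that the potential felt by one particle fluctuates by $N^{-1/2}/t$. The resulting force is integrable in time, but the resulting phase grows as $N^{-1/2}\log t$.\footnote{This is a long-range relative of the phase diffusion discussed for trapped condensates in \cite{ly}.}

The method is taken from Herdegen's work \cite{her} on one particle in an external electromagnetic field. There the Niederer transformation \cite{nie} maps the time axis onto a finite interval, and the temporal gauge of the new picture replaces a nonintegrable scalar potential by a vector potential of merely logarithmic growth. We make this choice of gauge on the configuration space $\R^{3N}$, for the long-range part of the interaction, and show that the resulting estimates are uniform in $N$. We combine it with the counting method of Pickl \cite{pickl,kp}. Our bound on the kinetic energy joins the pseudo-conformal law (see \cite{ho}) with the energy of excitations used in \cite{lns,mpp}.\footnote{A many-body gauge transformation eliminating the pair potential was used earlier by Hoang, Mitrouskas and Pickl \cite{hmp}, for dense fermions on a bounded interval of rescaled time.}

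Section \ref{osc} describes the oscillator picture and our assumption on $u$. Section \ref{count} collects counting inequalities, and Section \ref{kin} bounds the kinetic energy of the excited particles. The gauge is chosen in Section \ref{gauge}, where the upper bounds are proved. Section \ref{loss} contains the lower bounds. In Section \ref{back} we return to the original variables, state the final result as Theorem \ref{main}, and indicate what remains open. The appendices treat the decay of Hartree solutions, an elementary estimate of an oscillatory integral, and the existence of outgoing states.

\section{Bosons in the oscillator picture}\label{osc}

Throughout, $N\geq3$, $n=N-1$, $t\geq0$, and $u_0$ is a Schwartz function, so that \eqref{hartree} has a global solution with values in the Schwartz space. Unlabelled norms are $L^2$ norms or operator norms. We use the variables
\[
 \tau=\arctan t\in[0,\pi/2)\,,\qquad \si=\cos\tau=(1+t^2)^{-1/2}\,,\qquad L=\operatorname{arsinh}t\,,
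\]
for which $d\tau=\si\,dL$ and $\si=1/\cosh L$. A dot stands for $\partial_\tau$. The Niederer transformation is the unitary operator
\[
 [M(t)\chi](x)=\si^{3/2}e^{it\si^2|x|^2/2}\chi(\si x)\,.
\]
It turns the free evolution in $t$ into the evolution in $\tau$ generated by $h=\frac12(-\Delta+|y|^2)$, see \cite{nie,her}. Put $\Psi=(M^*)^{\otimes N}\Psi_S$ and $v=M^*u$. As $w$ is homogeneous of degree $-1$, we obtain, with $g=\la/\si$ and $w_{ij}=w(y_i-y_j)$,
\begin{align}
 i\dot\Psi&=H\Psi\,,& H&=\sum_jh_j+gW\,,& W&=\frac1n\sum_{i<j}w_{ij}\,,\label{Psi}\\
 i\dot v&=kv\,,& k&=h+gV\,,& V&=w*\rho\,,\quad\rho=|v|^2\,.\label{v}
\end{align}
By the Hardy inequality and the Kato--Rellich theorem all $H(\tau)$ are self-adjoint on the domain of $\sum h_j$. By Kato's theorem on propagators, $\Psi$ is continuous with values in this domain and of class $C^1$ in $L^2$. This justifies the differentiations below. We write $\ex{A}=(\Psi,A\Psi)$, and $\gamma$ for the one-particle density matrix of $\Psi$. Note that $\al$ and the spectrum of the density matrix are the same in both pictures.

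Our only assumption is that for some $K$ and all $t\geq0$
\begin{equation}\tag{D}\label{D}
 \|u(t)\|_\infty\leq K(1+t^2)^{-3/4}\,,\qquad\text{that is,}\qquad\|v(\tau)\|_\infty\leq K\,.
\end{equation}
Constants $c,C>0$ depend on $u_0$, $\la$ and $K$, but never on $N$ or on time. We write
\[
 X\preceq X'\quad\text{if}\quad X\leq C(1+L)^CX'\,,
\]
and $O_*(X')$ for a quantity whose modulus is $\preceq X'$. A function which is $O_*(\si^{-\theta})$ with $\theta<1$ is integrable over $[0,\pi/2)$.

Let $\|\chi\|_{(m)}$ be the sum of the norms $\|c^I\chi\|$ over all products $c^I$ of at most $m$ of the operators $y_l\pm\partial_l$. For a function $f$ on $\R^3$ let
\[
 \|f\|_\rho=\big\||f|^2*\rho\big\|_\infty^{1/2}\,,\qquad\text{so that}\qquad |f*\rho|\leq\|f\|_\rho\leq K\|f\|\,.
\]

\begin{pr}\label{decay}
Condition \eqref{D} holds in each of the following cases:
\begin{itemize}
\item[(i)] $u_0$ is arbitrary and $\la$ is sufficiently small;
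\item[(ii)] $\la$ is arbitrary and $v(\tau_0)=\vp$, where $\vp$ is any normalized Schwartz function and $\tau_0$ is sufficiently close to $\pi/2$.
\end{itemize}
Whenever \eqref{D} holds, we have
\begin{equation}\label{vb}
 \|w\|_\rho+\|V\|_\infty+\|\nabla V\|_\infty+\|yv\|\leq C\,,\qquad \|v\|_{(4)}+\|\dot V\|_\infty\preceq1\,.
\end{equation}
\end{pr}

Case (i) is due to Hayashi and Naumkin \cite{hn}, and (ii) is in the spirit of \cite{gv}. A short proof is given in Appendix \ref{appdecay}. From now on \eqref{D} is assumed.

\section{Counting inequalities}\label{count}

The following estimates are variants of those in \cite{pickl,kp}. For a function $f$ on $\R^3$ we denote by
\[
 \delta f(y)=\frac1n\sum_{j=2}^Nf(y-y_j)-(f*\rho)(y)
\]
the fluctuation of the potential which the particles $2,\dots,N$ produce at the point $y$.

\begin{lem}\label{counting}
Let $|\vp|^2=\rho$, $P=|\vp\rangle\langle\vp|$ and $Q=1-P$. Let $\Phi$ be a symmetric function of $y_2,\dots,y_N$ with $\|\Phi\|\leq1$, and put $e=\|Q_2\Phi\|+n^{-1/2}$.
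\begin{itemize}
\item[(i)] If $A$ is a one-particle operator with $(\vp,A\vp)=0$, then
\[
 \Big\|\frac1n\sum_{j\geq2}A_j\Phi\Big\|\leq\|A\vp\|\,e+\|A_2Q_2\Phi\|\,.
\]
\item[(ii)] For bounded $f$ and every $y$ we have $\|\delta f(y)\Phi\|\leq4\|f\|_\infty e$. For even $f$ we have
\[
 \|\delta f(y_1)\,\vp\otimes\Phi\|\leq3\|f\|_\rho\,e\,.
\]
\item[(iii)] If $B$ is a bounded operator on particles $1,2$ with $P_1BP_1=P_2BP_2=0$, then every symmetric unit vector $\Xi\in L^2(\R^{3N})$ satisfies
\[
 |(\Xi,B\Xi)|\leq C\|B\|\big(\|Q_1\Xi\|^2+N^{-1}\big)\,.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The part $AQ$ of $A$ gives the last term. For $T=AP$ we have $\|T\|=\|A\vp\|$ and $T^*=T^*Q$. By symmetry,
\[
 \Big\|\frac1n\sum_jT_j\Phi\Big\|^2\leq\frac{\|T\|^2}n+|(T_3^*\Phi,T_2^*\Phi)|\leq\|T\|^2\Big(\frac1n+\|Q_2\Phi\|^2\Big)\,.
\]

(ii) Apply (i) to $A=f(y-\cdot)-(f*\rho)(y)$. The first claim is immediate. For the second, use $\|A\vp\|\leq\|f\|_\rho$, take the norm in $L^2(\rho(y)dy)$, and note that
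\[
 \int\rho(y)\|f(y-y_2)Q_2\Phi\|^2dy\leq\|f\|_\rho^2\|Q_2\Phi\|^2\,.
\]

(iii) Insert $(P_1+Q_1)(P_2+Q_2)$ on both sides of $B$. Each nonzero block contains a factor $Q_1$ and a factor $Q_2$. A block with a $Q$ on each side contributes at most $\|B\|\|Q_1\Xi\|^2$. There remain $T_{12}=Q_1Q_2BP_1P_2$ and the adjoint of a block of this form. We have
\[
 (\Xi,T_{12}\Xi)=\Big(Q_1\Xi,\frac1n\sum_{j\geq2}T_{1j}\Xi\Big)\,,\qquad
 (T_{12}\Xi,T_{13}\Xi)=(T_{12}Q_3\Xi,T_{13}Q_2\Xi)\,.
\]
The second identity shows, as in (i), that the average in the first has norm at most $\|B\|(\|Q_1\Xi\|+n^{-1/2})$.
\end{proof}

\section{Kinetic energy of the excited particles}\label{kin}

Unless stated otherwise, $P=|v\rangle\langle v|$ and $Q=1-P$. We denote
\[
 \al=\|Q_1\Psi\|^2\,,\qquad a=\al+\frac1N\,,\qquad a_*(\tau)=\sup_{[0,\tau]}a\,,\qquad \kappa=\ex{Q_1h_1Q_1}\,.
\]
The change of gauge will produce terms with one derivative. They will be controlled by the next result, which is the only step of the upper bound where the sign of $\la$ matters.

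\begin{pr}\label{kinetic}
We have $\|\nabla_1Q_1\Psi\|^2\leq2\kappa\preceq\si^{-1}a_*$.
\end{pr}

\begin{proof}
For a one-particle operator $A$ put $\omega(A)=(v,Av)$ and $A^\od=QAP+PAQ$. Then
\begin{equation}\label{od}
 \ex{A_1}-\omega(A)=\ex{A_1^\od}+\ex{Q_1A_1Q_1}-\al\,\omega(A)\,.
\end{equation}
For bounded $A$ the last two terms are together at most $2\|A\|\al$ in modulus.

Let $Y=w_{12}-V_1-V_2+\omega(V)$. Then $P_1YP_1=P_2YP_2=0$, and $\|YP_1\|,\|YP_2\|\leq C$ by \eqref{vb}. Hence Lemma \ref{counting}(iii) applies to $Y-Q_1Q_2YQ_1Q_2$. Since $w\geq0$, we also have $Q_1Q_2YQ_1Q_2\geq-2\|V\|_\infty Q_1Q_2$. Therefore
\begin{equation}\label{Ylow}
 \ex Y\geq-Ca\,.
\end{equation}

The energy per particle exceeds the Hartree energy by
\[
 \mathcal D=\tfrac1N\ex H-\omega(h)-\tfrac g2\omega(V)=\ex{k_1}-\omega(k)+\tfrac g2\ex Y\,.
\]
Both energies change only through $g$. Using \eqref{od} and $|\dot g|\leq\la\si^{-2}$ we get
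\begin{equation}\label{Ddot}
 \dot{\mathcal D}=\tfrac{\dot g}2\big(\ex{w_{12}}-\omega(V)\big)
 =\tfrac{\dot g}2\ex Y+\dot g\ex{V_1^\od}+O_*(\si^{-2}a)\,.
\end{equation}
We subtract from $\mathcal D$ its part linear in $Q$. Let
\[
 R=k^\od=|\xi\rangle\langle v|+|v\rangle\langle\xi|\,,\qquad \xi=Qkv=i\dot v-\omega(k)v\,,\qquad \mathcal E=\mathcal D-\ex{R_1}\,.
\]
Then $\mathcal E(0)=0$, and by \eqref{od} and \eqref{vb}
\begin{equation}\label{E}
 \mathcal E=\kappa+\tfrac g2\ex Y+O_*(\si^{-1}a)\,.
\end{equation}
Up to a multiple of the identity, $H$ equals $\sum_jk_j+\frac gn\sum_{i<j}Y_{ij}$. The derivation $\partial_\tau+i[k,\cdot\,]$ annihilates $P$ and $Q$, and maps $k$ to $\dot gV+g\dot V$. Hence
\begin{equation}\label{Rdot}
 \partial_\tau\ex{R_1}=\dot g\ex{V_1^\od}+g\ex{\dot V_1^\od}+g\ex B\,,\qquad B=i[Y,R_1]\,.
\end{equation}
By \eqref{vb} we have $\|\xi\|_{H^1}\preceq\si^{-1}$, so the Hardy inequality gives $\|B\|\preceq\si^{-1}$. Clearly $P_2BP_2=0$. Next, $P_1BP_1=P_1b(y_2)$, where, with scalar products in the variable $y_1$,
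\[
 b=i\big[(v,Y\xi)-(\xi,Yv)\big]=-\int Y\dot\rho\,dy_1=-\dot V+\omega(\dot V)\,.
\]
In the last step we used $\int\dot\rho=0$ and $\int V\dot\rho=\int\dot V\rho$. As $\omega(b)=0$, Lemma \ref{counting}(iii) applies to $B-P_1BP_1$. Writing $P_1b_2=b_2-Q_1b_2$ and using \eqref{od} once more, we find
\[
 \ex B=-\ex{\dot V_1^\od}+O_*(\si^{-1}a)\,.
\]
Thus all terms linear in $Q$ cancel between \eqref{Ddot} and \eqref{Rdot}, and
\[
 \dot{\mathcal E}=\tfrac{\dot g}2\ex Y+O_*(\si^{-2}a)\,.
\]
Since $\si g=\la$ is constant, this and \eqref{E} give
\[
 \partial_\tau(\si\mathcal E)=\dot\si\kappa+O_*(\si^{-1}a)\,.
\]
Now $\dot\si\kappa\leq0$ and $\int_0^\tau\si^{-1}d\tau'=L$, so $\si\mathcal E\preceq a_*$. Finally, \eqref{E} and \eqref{Ylow} yield $\si\kappa\preceq a_*$.
\end{proof}

\section{Pair gauges}\label{gauge}

Each real even function $f$ with $\|f\|_\rho<\infty$ defines a gauge transformation of the many-body state, and a matching one of the Hartree state:
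\[
 \Psi^f=\exp\Big(\frac in\sum_{i<j}f(y_i-y_j)\Big)\Psi\,,\qquad v^f=e^{if*\rho}v\,.
\]
We call this a \emph{pair gauge}. It preserves the symmetry of $\Psi$ and the densities $|\Psi|^2$ and $\rho$, but it changes the depletion. Let $P^f=1-Q^f$ be the projection onto $v^f$, and put $\al^f=\|Q_1^f\Psi^f\|^2$ and $a^f=\al^f+1/N$. Phase factors independent of $y_1$ commute with $Q_1$, so
\begin{equation}\label{alf}
 \al^f=\big\|Q_1e^{i\delta f(y_1)}\Psi\big\|^2\,.
\end{equation}

\begin{lem}\label{change}
At any fixed time, $\sqrt{a^{f'}}\leq C\big(1+\|f'-f\|_\rho\big)\sqrt{a^f}$.
\end{lem}

\begin{proof}
Let $d=f'-f$. Formula \eqref{alf}, applied to the pair $(\Psi^f,v^f)$, gives
\[
 \sqrt{\al^{f'}}=\big\|Q_1^fe^{i\delta d(y_1)}\Psi^f\big\|
 \leq\sqrt{\al^f}+\big\|\big(e^{i\delta d(y_1)}-1\big)P_1^f\Psi^f\big\|\,.
\]
Here $P_1^f\Psi^f=v^f\otimes\Phi$ with $\|Q_2^f\Phi\|\leq\sqrt{\al^f}$. Use $|e^{is}-1|\leq|s|$ and Lemma \ref{counting}(ii).
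\end{proof}

The temporal gauge for the whole interaction in \eqref{Psi} is $f=\la Lw$. It is the Dollard phase in the position representation, and we mark the corresponding quantities by the superscript $D$:
\[
 \Psi^D=e^{i\la LW}\Psi\,,\qquad v^D=e^{i\la LV}v\,.
\]

\begin{thm}\label{upper}
For all $N\geq3$ and $\tau\in[0,\pi/2)$,
\[
 \al^D\leq\frac CN\,,\qquad \al\leq\frac{C(1+L)^2}N\,.
\]
\end{thm}

\begin{proof}
The vector potential of the gauge $\la Lw$ is too singular for a direct estimate. We therefore gauge away only the long-range part of the interaction. Let
\[
 w_\ell=(|y|^2+\ell^2)^{-1/2}\,,\qquad\ell=\si^{1/7}\,,\qquad \zeta=\int_0^\tau g\,w_\ell\,d\tau'\,,\qquad Z=\si^{-3/7}\,,
\]
where $g$ and $\ell$ in the integral are taken at time $\tau'$. We have $0\leq w_\ell\leq w$, $\|w-w_\ell\|=C\ell^{1/2}$ and $\|w_\ell\|_{C^2}\leq C\ell^{-3}$. It follows that
\begin{equation}\label{zeta}
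 \|\zeta\|_\rho\leq CL\,,\quad\|\zeta\|_{C^2}\leq CZ\,,\quad
 g\|w-w_\ell\|_\rho\leq C\si^{-13/14}\,,\quad\|\la Lw-\zeta\|_\rho\leq C\,.
\end{equation}
By Lemma \ref{change} it is enough to prove $a^\zeta\leq C/N$.

Put $\Theta=\delta\zeta(y_1)$ and $\tilde\Psi=e^{i\Theta}\Psi$, so that $\al^\zeta=\|Q_1\tilde\Psi\|^2$ by \eqref{alf}. We have $H=k_1+g\,\delta w(y_1)+H'$, where $H'$ acts on $y_2,\dots,y_N$ only. Moreover,
\[
 \dot\Theta=g\,\delta w_\ell(y_1)-(\zeta*\dot\rho)(y_1)\,,\qquad e^{i\Theta}\nabla_je^{-i\Theta}=\nabla_j-i\nabla_j\Theta\,.
\]
Hence $i\partial_\tau\tilde\Psi=(k_1+H'+\mathcal R)\tilde\Psi$, where the symmetric operator $\mathcal R$ is the sum of
\begin{align*}
 \mathcal R_0&=g\,\delta(w-w_\ell)(y_1)\,,&
 \mathcal R_1&=i\,\delta(\nabla\zeta)(y_1)\cdot\nabla_1+\tfrac i2\,\delta(\Delta\zeta)(y_1)\,,\\
 \mathcal R_2&=\frac1n\sum_{j\geq2}A_j(y_1)\,,&
 \mathcal R_3&=\tfrac12|\delta(\nabla\zeta)(y_1)|^2+\frac1{2n^2}\sum_{j\geq2}|\nabla\zeta(y_1-y_j)|^2\,.
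\end{align*}
Here $A(y)$ is the one-particle operator
\[
 A(y)=i\nabla f\cdot\nabla+\tfrac i2\Delta f+\int f\dot\rho\,,\qquad f=\zeta(y-\cdot)\,.
\]
The continuity equation $\dot\rho=-\nabla\cdot\Ip(\bar v\nabla v)$ says precisely that $(v,A(y)v)=0$. Thus in the new gauge the long-range fluctuation of the potential has been replaced by fluctuations of the vector potential and of the current, and these do not carry the factor $g$.

Since $\dot Q_1+i[k_1+H',Q_1]=0$, we have $\dot\al^\zeta=i(\tilde\Psi,[\mathcal R,Q_1]\tilde\Psi)$. Consequently,
\begin{equation}\label{adot}
 \big|\partial_\tau\sqrt{a^\zeta}\big|\leq\|\mathcal RP_1\tilde\Psi\|\,.
\end{equation}
Write $P_1\tilde\Psi=v\otimes\Phi$. The function $\Phi$ is symmetric and $\|\Phi\|\leq1$. Let
\[
 e=\|Q_2\Phi\|+n^{-1/2}\,,\qquad e'=\|\nabla_2Q_2\Phi\|\,.
\]
Lemma \ref{counting}(ii), together with \eqref{vb} and \eqref{zeta}, gives
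\[
 \|\mathcal R_0\,v\otimes\Phi\|\leq C\si^{-13/14}e\,,\qquad
 \|\mathcal R_1\,v\otimes\Phi\|\preceq Ze\,,\qquad
 \|\mathcal R_3\,v\otimes\Phi\|\leq CZ^2e\,.
\]
In the last bound one factor $\delta(\nabla\zeta)$ is estimated by its supremum, and we use $n^{-1}\leq e$. Further, $\|A(y)\chi\|\preceq Z(\|\nabla\chi\|+\|\chi\|)$ uniformly in $y$, so Lemma \ref{counting}(i) gives
\[
 \|\mathcal R_2\,v\otimes\Phi\|\preceq Z(e+e')\,.
\]

To estimate $e$ and $e'$, note that $e^{i\Theta}$ depends on $y_2$ only through the factor $E=e^{i\zeta(y_1-y_2)/n}$. Therefore
\[
 \|Q_2\Phi\|\leq\|Q_2\chi\|\,,\qquad e'\leq\|\nabla_2Q_2\chi\|\,,\qquad\text{where}\quad
 \chi=E\Psi-P_2\Psi=EQ_2\Psi+(E-1)P_2\Psi\,.
\]
We have $\|\chi\|\leq\sqrt\al+\|\zeta\|_\rho/n$, hence $e\preceq\sqrt a$. Also,
\[
 \nabla_2\chi=E\nabla_2Q_2\Psi+(E-1)\nabla_2P_2\Psi+(\nabla_2E)\Psi\,,\qquad
 \|\nabla_2Q_2\chi\|\leq\|\nabla_2\chi\|+\|\nabla v\|\|\chi\|\,.
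\]
By Proposition \ref{kinetic},
\[
 e'\preceq\sqrt\kappa+Z/n+\sqrt a\preceq\si^{-1/2}\sqrt{a_*}\,.
\]

As $Z^2\leq Z\si^{-1/2}=\si^{-13/14}$, the right-hand side of \eqref{adot} is $\preceq\si^{-13/14}\sqrt{a_*}$. Let $s(\tau)=\sup_{[0,\tau]}\sqrt{a^\zeta}$. Lemma \ref{change} and \eqref{zeta} give $\sqrt{a_*}\leq C(1+L)s$. Since $a^\zeta(0)=1/N$, we arrive at
\[
 s(\tau)\leq N^{-1/2}+C\int_0^\tau(1+L)^C\si^{-13/14}\,s\,d\tau'\,.
\]
The coefficient is integrable over $[0,\pi/2)$, so the Gronwall inequality gives $s\leq CN^{-1/2}$.
\end{proof}

\section{Loss of coherence}\label{loss}

We now undo the gauge transformation and show that it really destroys the condensate. Recall that $\|\gamma\|$ is the largest eigenvalue of $\gamma$, so that $1-\|\gamma\|$ is the least depletion with respect to any unit vector. In particular $\al\geq1-\|\gamma\|$.

\begin{thm}\label{lower}
There are $N_1$ and $L_1$ such that for $N\geq N_1$ and $L\geq L_1$
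\[
 1-\|\gamma\|\geq c\min\{1,L^2/N\}\,.
\]
If $N\to\infty$ and $L/\sqrt N\to\infty$, then $\|\gamma\|\to0$.
\end{thm}

\begin{proof}
Fix the time and put $\vp=v^D$. By Theorem \ref{upper}, for large $N$ the normalized vector $P_1^D\Psi^D$ has the form $\vp\otimes\Phi$, where $\Phi$ is symmetric and
\[
 \|\Phi\|=1\,,\qquad\|Q_2^D\Phi\|+\|\Psi^D-\vp\otimes\Phi\|\leq CN^{-1/2}\,.
\]
Let $\Psi'=e^{-i\la LW}\vp\otimes\Phi$, and let $\gamma'$ be the density matrix of the first particle in this state. Then $\|\Psi-\Psi'\|\leq CN^{-1/2}$. The numbers $\|\gamma\|^{1/2}$ and $(1-\|\gamma\|)^{1/2}$ are the maximum of $\|\Pi_1\Psi\|$ and the minimum of $\|(1-\Pi_1)\Psi\|$ over rank one projections $\Pi$. So each of them changes by at most $CN^{-1/2}$ when $\gamma$ is replaced by $\gamma'$.

For $\ep>0$ and $y,y'\in\R^3$ define
\begin{equation}\label{defo}
 f=w(y-\cdot)-w(y'-\cdot)\,,\qquad U=e^{-i\ep f}\,,\qquad
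 o_\ep(y,y')=(\Phi,U^{\otimes n}\Phi)\,,
\end{equation}
and
\[
 I(\ep)=\iint\rho(y)\rho(y')\big(1-|o_\ep(y,y')|^2\big)\,dy\,dy'\,.
\]
With $\ep_0=\la L/n$ the kernel of $\gamma'$ is $\vp(y)\overline{\vp(y')}\,o_{\ep_0}(y,y')$. Hence
\begin{equation}\label{HS}
 \|\gamma'\|^2\leq\Tr\gamma'^2=1-I(\ep_0)\,.
\end{equation}

The vectors $\Phi$ and $U^{\otimes n}\Phi$ are condensates in $\vp$ and $U\vp$ respectively, and this makes them almost orthogonal. Let
\[
 d^2=1-|(\vp,U\vp)|^2=1-\Big|\int\rho\,e^{-i\ep f}\Big|^2\,.
\]
The projections onto $\vp$ and $U\vp$ are at trace distance $2d$. So there is a self-adjoint $G$ with $\|G\|\leq1$ such that $m=(\vp,G\vp)$ and $m'=(U\vp,GU\vp)$ satisfy $m'-m=2d$. With $\mathcal G=\frac1n\sum_{j\geq2}G_j$ we have
\[
 2d\,o_\ep=\big((\mathcal G-m)\Phi,U^{\otimes n}\Phi\big)-\big(\Phi,(\mathcal G-m')U^{\otimes n}\Phi\big)\,.
\]
Lemma \ref{counting}(i), applied to $G-m$ and to $U^*GU-m'$, shows that $d\,|o_\ep|\leq CN^{-1/2}$.

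In Appendix \ref{appphase} we prove the following: for each $\eta\in(0,1/8]$ there is $c_\eta>0$, independent of time and of $\ep$, such that $d^2\geq c_\eta\min\{1,\ep^2\}$ outside a set of pairs $(y,y')$ of $\rho\otimes\rho$ measure at most $3\eta$. Therefore
\begin{equation}\label{I}
 1-I(\ep)\leq3\eta+\frac{C_\eta}{N\min\{1,\ep^2\}}\qquad\text{for all }\ep>0\,.
\end{equation}
As $N\ep_0^2$ is comparable with $L^2/N$ and $\eta$ is arbitrary, \eqref{HS} and \eqref{I} give the second claim.

For the first claim take $\eta=1/12$ and $N_0=4C_\eta$. If $N\geq N_0$ and $N\ep^2\geq N_0$, then $I(\ep)\geq1/2$. To treat smaller $\ep$, note that $o_\ep$ is the characteristic function of a real random variable. Thus $1-|o_\ep|^2$ is the mean of $1-\cos\ep(X-X')$, with $X$, $X'$ independent copies of this variable. The inequality $1-\cos px\leq p^2(1-\cos x)$ for positive integers $p$ gives $I(p\ep)\leq p^2I(\ep)$. Taking the least $p$ with $Np^2\ep^2\geq N_0$, we obtain
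\[
 I(\ep)\geq\tfrac18\min\{1,N\ep^2/N_0\}\qquad\text{for all }\ep>0\,.
\]
By \eqref{HS}, $1-\|\gamma'\|\geq\frac12I(\ep_0)\geq c\min\{1,L^2/N\}$. Finally,
\[
 (1-\|\gamma\|)^{1/2}\geq c\min\{1,LN^{-1/2}\}-CN^{-1/2}\,,
\]
and the last term is absorbed when $N$ and $L$ are large.
\end{proof}

\section{Back to the Schr\"odinger picture and conclusions}\label{back}

We collect the results in the original variables. Let $\gamma_S^{(p)}$ be the $p$-particle density matrix of $\Psi_S$, and $\rho_S^{(p)}$ the joint probability density of the positions of $p$ particles.

\begin{thm}\label{main}
Let $\la>0$, and let $u_0$ be a normalized Schwartz function whose Hartree evolution satisfies \eqref{D}. Then the following holds, with constants independent of $N$, $p$ and $t$.
\begin{itemize}
\item[(i)] For all $t\geq0$ and $p\leq N$,
\[
 \al\leq C\,\frac{\log^2(2+t)}N\,,\qquad
 \Tr\big|\gamma_S^{(p)}-|u\rangle\langle u|^{\otimes p}\big|\leq C\sqrt{\frac pN}\,\log(2+t)\,.
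\]
\item[(ii)] For all sufficiently large $N$ and $t$,
\[
 \al\geq1-\|\gamma_S\|\geq c\min\Big\{1,\frac{\log^2t}N\Big\}\,.
\]
\item[(iii)] Along a sequence of times $t_N$, the trace distance between $\gamma_S$ and $|u\rangle\langle u|$ tends to zero if and only if $\log(2+t_N)/\sqrt N\to0$. If $\log(2+t_N)/\sqrt N\to\infty$, then the largest eigenvalue of $\gamma_S$ tends to zero.
\item[(iv)] The distributions of positions converge uniformly in time:
\[
 \sup_{t\geq0}\big\|\rho_S^{(p)}(t)-(|u(t)|^2)^{\otimes p}\big\|_{L^1}\leq C\sqrt{\frac pN}\,.
\]
\item[(v)] There are unit vectors $\Psi_+$ and $v_+$ such that, for fixed $N$ and $t\to\infty$,
\[
 \big\|\Psi_S(t)-M(t)^{\otimes N}e^{-i\la LW}\Psi_+\big\|\to0\,,\qquad
 \big\|u(t)-M(t)e^{-i\la L\,w*|v_+|^2}v_+\big\|\to0\,.
\]
The one-particle density matrix $\gamma_+$ of $\Psi_+$ satisfies $1-(v_+,\gamma_+v_+)\leq C/N$.
\end{itemize}
\end{thm}

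\begin{proof}
The function $1+L$ is comparable with $\log(2+t)$. Since $1-P_1\cdots P_p\leq\sum_{j\leq p}Q_j$, the depletion of a $p$-particle density matrix is at most $p$ times that of the one-particle density matrix, and \eqref{trace} holds for any density matrix and unit vector. So (i)--(iii) follow from Theorems \ref{upper} and \ref{lower}. The same argument, applied to $\Psi^D$ and $v^D$, bounds their $p$-particle trace distance by $C\sqrt{p/N}$. This implies (iv), because the gauge does not affect the densities and a dilation preserves the $L^1$ distance of densities.

In Appendix \ref{appout} we show that the limits $\Psi_+=\lim\Psi^D$ and $v_+=\lim v^D$ exist, and that they have the asymptotic properties stated in (v). The bound on $\gamma_+$ is then the limit of $\al^D\leq C/N$.
\end{proof}

The two limits discussed in the introduction therefore do not commute for the density matrix, but they do commute in the temporal gauge of the oscillator picture. The outgoing $N$-body state is as well condensed as the state at any bounded time. What is lost at $\log t\sim\sqrt N$ is only the relative phase between different asymptotic velocities.

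Three questions remain. First, we have not proved \eqref{D} for all data at strong coupling. Second, for attractive interaction the particles may form bound clusters, and our proof of Proposition \ref{kinetic} does not apply. Third, our estimates are optimal for the depletion, but not for the trace distance at bounded times, where the rate $1/N$ is known \cite{cls}. We expect that the trace distance is also $O(\log^2(2+t)/N)$, but we have not shown this.

\appendix
\section*{Appendix}

\section{Decay of Hartree solutions}\label{appdecay}

We prove Proposition \ref{decay}. Suppose that $\|v\|_\infty\leq K$ on $[\tau_0,\tau]$. In this paragraph and the next, constants are absolute. From $\int\rho=1$ and $\rho\leq K^2$ we get
\[
 \|w\|_\rho^2+\|V\|_\infty+\|\nabla V\|_\infty\leq C(1+K^2)\,.
\]
Let $c^I$ be a product of $m$ of the operators $y_l\pm\partial_l$. Its commutator with $h$ is a real multiple of $c^I$, so
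\[
 \big|\partial_\tau\|c^Iv\|\big|\leq g\,\|[c^I,V]v\|\,.
\]
The vector on the right is a sum of terms $\pm(\partial^\beta V)c^Jv$ with $|\beta|\geq1$ and $|\beta|+|J|=m$. For $|\beta|=1$ we use the bound on $\nabla V$. For $|\beta|\geq2$ the Calder\'on--Zygmund and Sobolev inequalities give
\[
 \|\partial^\beta V\|_{L^3}\leq C\|\nabla^{|\beta|-2}\rho\|_{L^3}\leq C\|v\|_{(m-1)}^2\,,\qquad\|c^Jv\|_{L^6}\leq C\|v\|_{(m-1)}\,.
\]
Since $g\,d\tau=\la\,dL$ and $\|v\|_{(m-1)}\geq\|v\|=1$, it follows that
\[
 \big|\partial_L\|v\|_{(m)}\big|\leq C\la(1+K^2)\|v\|_{(m-1)}^3\,.
\]
Induction on $m\leq4$, with $L_0=L(\tau_0)$, yields
\begin{equation}\label{poly}
 \|v(\tau)\|_{(4)}\leq C\,b^{40}\,,\qquad b=\|v(\tau_0)\|_{(4)}+\la(1+K^2)(L-L_0)\,.
\end{equation}
The potential in \eqref{v} is real, so $|v|$ changes at a rate at most $|hv|\leq C\|v\|_{(4)}$. Thus
\begin{equation}\label{boot}
 \|v(\tau)\|_\infty\leq\|v(\tau_0)\|_\infty+C\int_{L_0}^\infty\frac{b^{40}}{\cosh L}\,dL\,.
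\end{equation}

If the right-hand side of \eqref{boot} is smaller than $K$, then by continuity $\|v\|_\infty\leq K$ on $[\tau_0,\pi/2)$, and \eqref{D} follows. In case (i) take $\tau_0=0$. Choose $K$ larger than the value of the right-hand side with $b$ replaced by $\|u_0\|_{(4)}+L$, and then require $\la(1+K^2)\leq1$. In case (ii) take $K=\|\vp\|_\infty+1$, and note that the integral tends to zero as $L_0\to\infty$.

Under \eqref{D}, formula \eqref{poly} with $\tau_0=0$ gives $\|v\|_{(4)}\preceq1$. Then $|\partial_\tau\|yv\||\leq\|\nabla v\|\preceq1$, so $\|yv\|\leq C$. Finally, $\dot\rho=2\Ip(\bar v\,hv)$ gives $\|\dot V\|_\infty\leq2\|w\|_\rho\|hv\|\preceq1$. This proves \eqref{vb}.

\section{Spread of the phase}\label{appphase}

We prove the lower bound on $d$ used in Section \ref{loss}, with $f$ defined in \eqref{defo}. We regard $\rho$ as a probability measure. Let $\eta\leq1/8$. Since $\rho\leq K^2$ and $\|yv\|\leq C$, there are time-independent radii $r_0,r_1$ such that every ball of radius $r_0$, and the set $\{|z|>r_1\}$, have measure at most $\eta$. We keep only the pairs with $|y|,|y'|\leq r_1$ and $|y-y'|\geq r_0$. The other pairs have $\rho\otimes\rho$ measure at most $3\eta$. The set
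\[
 S=\{z:\ |z|\leq r_1,\ |z-y|\geq r_0,\ |z-y'|\geq r_0\}
\]
satisfies $\rho(S)\geq5/8$, and $|f|\leq1/r_0$ on $S$.

The map $z\mapsto z/|z|^3$ is injective, so $\nabla f$ does not vanish on $S$. The set of all admitted triples $(z,y,y')$ is compact. Hence it is covered by finitely many cubes, on each of which $f$ is smooth and one of the derivatives $|\partial f/\partial z_l|$ is bounded below. Changing the variable $z_l$ to $f$ in each cube, we find that for Borel sets $F\subset\R$
\begin{equation}\label{push}
 \rho\{z\in S:\ f(z)\in F\}\leq C_\eta\big|F\cap[-1/r_0,1/r_0]\big|\,.
\end{equation}

Choose $\phi\in\R$ such that $|\int\rho\,e^{-i\ep f}|=\int\rho\cos(\ep f-\phi)$. For $0<s\leq1$ let
\[
 F=\big\{x:\ \operatorname{dist}(\ep x-\phi,2\pi\mathbb Z)\leq s\min\{1,\ep\}\big\}\,.
\]
This set consists of intervals of length $2s\min\{1,1/\ep\}$ with spacing $2\pi/\ep$. So the right-hand side of \eqref{push} is at most $C_\eta's$, uniformly in $\ep$ and $\phi$. Fix $s$ so that this is at most $1/8$. Then $f\notin F$ on a set of measure at least $1/2$, and
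\[
 d^2\geq1-\Big|\int\rho\,e^{-i\ep f}\Big|=\int\rho\,\big(1-\cos(\ep f-\phi)\big)\geq c\,s^2\min\{1,\ep^2\}\,.
\]

\section{Existence of outgoing states}\label{appout}

The facts proved here are known in other forms \cite{der,hn}, and we derive them only to have them in our variables.

By \eqref{v} and \eqref{vb}, $\|\partial_\tau v^D\|\leq\|hv\|+\la L\|\dot V\|_\infty\preceq1$, so $v^D$ has a limit $v_+$. The density $\rho$ converges to $|v_+|^2$ in $L^1$ and stays bounded, so $V$ converges uniformly to $w*|v_+|^2$. Integrating the bound on $\dot V$ we get $L\|V-w*|v_+|^2\|_\infty\preceq\si$, which tends to zero. This gives the asymptotics of $u$ in Theorem \ref{main}(v).

Now fix $N$, let constants depend on it, and write $H_0=\sum h_j$. The identity $\partial_\tau(\si\ex H)=\dot\si\ex{H_0}$ and the positivity of $H_0$ and $W$ show that
\[
 \sup_\tau\ex W<\infty\,,\qquad\int_0^{\pi/2}\ex{H_0}\,d\tau<\infty\,.
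\]
As $|\partial_\tau\|y_j\Psi\||\leq\|\nabla_j\Psi\|$, the norms $\|y_j\Psi\|$ are bounded as well. Hence $\sup_\tau\|(1-\chi)\Psi\|$ can be made arbitrarily small by a choice of $\chi\in C_0^\infty(\R^{3N})$ supported away from the sets $\{y_i=y_j\}$. It is thus enough to show that $\chi\Psi^D$ converges for each such $\chi$.

Let $\tilde W\in C_0^\infty(\R^{3N})$ be real and equal to $W$ on the support of $\chi$. Let $\tilde U(\tau)$ be the propagator of $H_0+g\tilde W$ from time $0$. Then
\[
 \|\partial_\tau(\tilde U^*\chi\Psi)\|=\|[H_0,\chi]\Psi\|\leq C\ex{H_0}^{1/2}
\]
is integrable, so $\tilde U^*\chi\Psi$ converges. For a Schwartz function $\Xi$, the commutation argument of Appendix \ref{appdecay} gives $\|H_0\tilde U\Xi\|\leq C_\Xi(1+L)^2$. This is the norm of $\partial_\tau(e^{i\la L\tilde W}\tilde U\Xi)$, and it is integrable. Therefore the unitary operators $e^{i\la L\tilde W}\tilde U$ converge strongly, and
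\[
 \chi\Psi^D=\big(e^{i\la L\tilde W}\tilde U\big)\,\tilde U^*\chi\Psi
\]
has a limit for $\tau\to\pi/2$. So $\Psi^D$ converges to a unit vector $\Psi_+$, which is the asymptotic statement for $\Psi_S$ in Theorem \ref{main}(v).

\end{document}
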